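\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\H{\mathcal H}
\def\HH{\mathscr H}
\def\CC{\mathcal C}
\def\D{\mathscr D}
\def\U{\mathcal U}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\negl{O(M^{-\infty})}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Scattering theory of an impurity moving through a crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

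\begin{abstract}
We consider an electron in a crystal crossed at constant velocity by an impurity of
arbitrary strength. In every dimension, for every velocity and for almost every initial
position of the impurity, we prove that the wave operators are complete and that the
scattering operator is unitary. The proof combines Mourre estimates in the Bloch fibres
with a trace class theorem for stationary propagators. We also obtain unitarity in
arbitrary stationary lattice media of dimension at least two, for almost every velocity.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The subject of this paper is the motion of an electron in a crystal through which an
impurity, such as a heavy screened ion, travels along a straight line. We suppose that
(i) the crystal is given by a smooth potential $V$ on $\R^d$, periodic with respect to a
lattice $\Gamma$; (ii) the impurity is given by a smooth compactly supported potential
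$W$; (iii) the impurity is at the point $y+tv$ at time $t$. The Schr\"odinger equation is
\begin{equation}\label{eq_main}
i\partial_t\psi=\big(H_0+W(x-y-tv)\big)\psi,\qquad H_0:=-\tfrac12\Delta+V.
\end{equation}
The wave operators $\Omega_\pm$ compare its solutions with Bloch wave packets as
$t\to\pm\infty$. Their existence is easy. The question is whether they are complete, and
in particular whether $\Ran\Omega_-=\Ran\Omega_+$. This equality says that the impurity
cannot permanently capture an incoming electron, nor release an electron that it has
always carried. It is equivalent to the unitarity of the scattering operator
$\Omega_+^*\Omega_-$.

Two cases are classical. If $V=0$, a Galilean transformation brings the impurity to rest.
If $v=0$, the problem is that of an impurity in a crystal, treated by Thomas
\cite{Tho73} and, with commutator methods, by G\'erard and Nier \cite{GN98a,GN98b}.
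Otherwise there is in general no frame in which the equation is autonomous. Seen from the
impurity, the crystal is a non-decaying potential, quasi-periodic in time, with
frequencies $v\cdot G$ for $G$ in the dual lattice $\Gamma^*$. This has two consequences.
First, the thresholds are the critical values of the functions $\lambda(k)-v\cdot k$,
with $\lambda$ a band function, shifted by $v\cdot\Gamma^*$. They are typically dense, so
that a Mourre estimate cannot be expected on any interval of quasi-energies. Second,
energy is not conserved, and a crystal may have slow Bloch waves at arbitrarily high
energies. One must therefore exclude that repeated collisions drive the electron to
infinite energy.

For general time-dependent potentials the scattering operator need not be unitary, as
Yafaev showed \cite{Yaf78}. Completeness is known for time-periodic short-range
perturbations of the Laplacian \cite{Yaj77}, for time-periodic trace class perturbations
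\cite[Thm.~5]{How79}, and for Markovian short-range potentials \cite{Pil86}. Soffer and
Wu \cite{SW22}, who point out the obstruction caused by dense thresholds, prove local
decay estimates for localised quasi-periodic perturbations of the Laplacian in high
dimension. Moving potentials are the subject of the charge transfer model
\cite{Yaj80,Gra90,Zie97}, but there the medium is invariant under all translations. None
of these works covers \eqref{eq_main}. We know of no earlier completeness result for a
moving impurity of arbitrary strength in a non-constant periodic potential, even for
$d=1$.

Our main result, Theorem \ref{thm_main}, holds for every $d$ and every $v$, with no
smallness, Diophantine or spectral condition. It states that for almost every $y$ the two
wave operators have the same range, namely the closure of the set of states that spend a
finite total time near the impurity. If $v$ is parallel to a lattice vector, and in
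particular if $d=1$, this is true for every $y$.

The proof is arranged as follows. Section \ref{sec_model} introduces the dynamics and
constructs the wave operators (Lemma \ref{lem_packets}). Section \ref{sec_high} concerns
the perfect crystal at high energy. We prove a Mourre estimate in all Bloch fibres outside
a very small set (Proposition \ref{prop_Mourre}), and deduce that fast electrons hardly
ever return to the impurity (Proposition \ref{prop_return}). In Section
\ref{sec_abstract} we define an absolutely continuous subspace for propagators that depend
on time in a stationary way, and extend Pearson's theorem \cite{Pea78} to them (Theorem
\ref{thm_Pearson}). This disposes of the thresholds. In Section \ref{sec_crystal} we rule
out the escape to infinite energy and prove the main theorem. In Section
\ref{sec_random} we treat disordered lattice media, such as the Anderson model, without
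any information on their spectrum (Theorem \ref{thm_random}).

\section{Model}\label{sec_model}

\subsection{Full and free dynamics}

We write $Q$ and $P=-i\nabla$ for position and momentum in $\H:=L^2(\R^d)$,
$(T_yh)(x):=h(x+y)$ for the translations, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace
and Hilbert--Schmidt norms. We set $\langle t\rangle:=(1+|t|^2)^{1/2}$. All cutoff
functions are real, and $c,C$ are positive constants that may change from line to line.

\begin{Assumption}[Crystal and impurity]\label{ass}
The dimension $d\ge1$, the lattice $\Gamma\subset\R^d$ and the velocity $v\in\R^d$ are
arbitrary. The function $V\in C^\infty(\R^d,\R)$ is $\Gamma$-periodic, and
$W\in C_{\rm c}^\infty(\R^d,\R)$.
\end{Assumption}

Let $H_0:=\frac12P^2+V(Q)$. Let $\U_y(t)$ be the unitary propagator from time $0$ to time
$t$ of $H_0+W(Q-y-tv)$, given by the Dyson series. The wave operators are
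$$
\Omega_\pm(y):=\slim_{t\to\pm\infty}\U_y(t)^*\e^{-itH_0}.
$$

\subsection{Fibering of the free Hamiltonian}

The map $h\mapsto\big(\widehat h(k+G)\big)_{G\in\Gamma^*}$ decomposes $\H$ as a direct
integral over $k\in\R^d/\Gamma^*$ with fibres $\ell^2(\Gamma^*)$. The fibre of $P$ is the
multiplication $P(k)$ by $k+G$, and the fibre of $H_0$ is $H(k)=\frac12P(k)^2+V$, where
$V$ acts by convolution with a rapidly decreasing sequence. The family $H(k)$ is entire in
$k$ and has compact resolvent. For real $k$ it has $O(M^d)$ eigenvalues below $M^2$.

For a bounded compactly supported function $a$ and $x\in\R^d$, let $A_x(k)h$ be the
component at $k$ of $a(Q-x)h$. Then $A_x(k):\H\to\ell^2(\Gamma^*)$ is entire in $k$, and
$\|A_x(k)\|\le C\e^{|x||{\rm Im}\,k|}$ for $|{\rm Im}\,k|\le1$. If $a'$ is another such
function and $Y$ is decomposable, then
\begin{equation}\label{eq_fibre}
a'(Q-x')\,Y\,a(Q-x)=\int A'_{x'}(k)^*Y(k)A_x(k)\,\d k,\qquad
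\|Ya(Q-x)\|_2^2\le C\int\|Y(k)\|_2^2\,\d k.
\end{equation}

\begin{Lemma}[Bloch packets]\label{lem_packets}
There is a countable total set $\D\subset\H$ of vectors of bounded energy such that, for
$\varphi\in\D$, $R>0$ and $\gamma\in\Gamma$ with $|\gamma-tv|\le R$,
$$
\big\|1_{\{|Q-tv|\le R\}}\e^{-itH_0}\varphi\big\|
+\big|\langle\varphi,T_\gamma\e^{-itH_0}\varphi\rangle\big|
\le C_{\varphi,R}\,\langle t\rangle^{-2}.
$$
In particular, $\Omega_\pm(y)$ exist and are isometric for every $y$.
\end{Lemma}

\begin{proof}
Each ordered eigenvalue of $H(k)$ is, on an open set of full measure, locally analytic
with an analytic eigenprojection \cite{Wil78,GN98a}. Let $\lambda$ be such a branch on a
ball. We show that $\nabla\lambda\not\equiv v$ by the argument of Thomas \cite{Tho73}.

Suppose that $\lambda(k)=v\cdot k+\mu$. Let $e$ be a unit vector parallel to a vector of
$\Gamma$. Since $e\cdot\Gamma^*$ is a discrete subgroup of $\R$, the ball contains a point
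$k_0$ with $|e\cdot(k_0+G-v)|\ge c$ for all $G$. By the analytic Fredholm theorem,
$H(k)-v\cdot k-\mu$ is non-invertible for all $k=k_0+ze$ with $z$ complex. For $z=ir$,
however, the imaginary part of $\frac12(k+G)^2-v\cdot k$ has modulus at least $c|r|$. The
operator is thus invertible for large $r$, a contradiction.

Hence $\nabla\lambda\ne v$ almost everywhere. Take for $\D$ a countable total family of
vectors with components $\zeta(k)u(k)$, where $u$ is an analytic eigenvector for such a
branch, and $\zeta$ is smooth with small compact support in $\{\nabla\lambda\ne v\}$. Both
estimates follow by integrating twice by parts with the phase $t(v\cdot k-\lambda(k))$.
Cook's criterion gives the last claim.
\end{proof}

\section{Mourre estimates and propagation at high energy}\label{sec_high}

From now on $M$ is a large parameter, and $f_M:=f(H_0/M^2)$ for
$f\in C_{\rm c}^\infty(\R)$. The operator $H_0/M^2$ is a semiclassical Schr\"odinger
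operator with Planck constant $1/M$. Therefore $f_M$ is a semiclassical pseudodifferential
operator whose symbol decreases rapidly in $\xi$. Its expansion has leading term
$f(\frac12|\xi|^2)$, and the other terms vanish unless $\frac12|\xi|^2\in\supp f'$
\cite[Ch.~8]{DS99}. The composition formula and the trace norm bounds of
\cite[Ch.~7 \& 9]{DS99} give, for $a\in C_{\rm c}^\infty(\R^d)$ and uniformly over its
translates,
\begin{equation}\label{eq_pdo}
\|af_M\|_1+\|af_M\|_2^2=O(M^d),\qquad
\|(1-g_M)af_M\|_1=\negl\quad\hbox{if $g=1$ near $\supp f$.}
\end{equation}

In this section we fix $F\in C_{\rm c}^\infty((0,\infty))$ and $C_0>2$ with
$\supp F\subset(2/C_0,C_0/2)$, and we set $I_M:=[M^2/C_0,C_0M^2]$. We also fix
$a,a'\in C_{\rm c}^\infty(\R^d)$. For a decomposable self-adjoint operator $Z$ commuting
with $H_0$, we measure the returns to the impurity by
$$
\kappa_Z(\tau):=\sup_y\big\|a'(Q-y-\tau v)\e^{-i\tau H_0}Z\,a(Q-y)\big\|_2.
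$$
By periodicity, $y$ may be restricted to a bounded set. Taking adjoints changes the sign
of $\tau$ and exchanges $a$ and $a'$, so it will suffice to consider $\tau>0$.

\subsection{Clusters of plane waves}

The splitting of an energy shell into small clusters is a known tool, see
\cite{Bou99,Par08}. We prove the version needed here, which is uniform in the
quasi-momentum.

\begin{Lemma}[Clusters]\label{lem_clusters}
Let $k_0\in\R^d$, and let $E$ be an integer at distance at most $1$ from $I_M$. There are
disjoint sets $\CC\subset\Gamma^*$, called clusters, of diameter at most $M^{1/4}$ and on
which $cM\le|k_0+G|\le CM$, with the following property. If $k$ is real with
$|k-k_0|\le1/M$, if $u$ is a normalised eigenvector of $H(k)$ with eigenvalue
$\lambda\in[E-1,E+1]$, and if $X$ is a union of clusters, then
\begin{equation}\label{eq_clusters}
\Big\|u-\sum_\CC1_\CC u\Big\|+\big\|[H(k),1_X]u\big\|=\negl,
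\end{equation}
uniformly in $k_0,E,k,u,X$.
\end{Lemma}

\begin{proof}
Let $\Sigma:=\{G:|\frac12|k_0+G|^2-E|\le C_1\}$. If the constant $C_1$ is large, then
$|\frac12|k+G|^2-\lambda|\ge\|V\|_\infty+1$ for $G\notin\Sigma$. If $\Sigma$ is empty,
there is no such eigenvalue. Otherwise let $\rho(G):={\rm dist}(G,\Sigma)$. Since
$\rho^nu$ vanishes on $\Sigma$,
$$
\|\rho^nu\|\le\|(H(k)-\lambda)\rho^nu\|=\|[V,\rho^n]u\|\le C_n\|(1+\rho)^{n-1}u\|.
$$
By induction, $\|\rho^nu\|\le C_n$ for every $n$.

Put $B:=M^\delta$, and split $\Sigma$ into components by joining points at distance at
most $5B$. We bound the size of the component of a point $p\in k_0+\Sigma$. For $r\ge1$,
let $L_r$ be the span of the vectors $p'-p$ with $p'\in k_0+\Sigma$ and $|p'-p|\le r$, and
let $\pi_r$ be the orthogonal projection on $L_r$. These vectors lie in $\Gamma^*$ and
satisfy $|p\cdot(p'-p)|\le Cr^2$. Independent lattice vectors span a volume bounded from
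below, so Cramer's rule gives $|\pi_rp|\le Cr^{d+1}$. Any $p'\in k_0+\Sigma$ with
$p'-p\in L_r$ satisfies $|\pi_rp'|^2=|\pi_rp|^2+O(1)$, and hence
$|p'-p|\le C_2r^{d+1}$ with $C_2\ge1$.

Set $r_0:=5B$ and $r_{j+1}:=C_2r_j^{d+1}+5B$. For some $j\le d$ we have
$L_{r_j}=L_{r_{j+1}}$. Then no point of $k_0+\Sigma$ has its distance from $p$ in
$(r_{j+1}-5B,r_{j+1}]$. So the component of $p$ has diameter at most $2r_{d+1}\le B^C$.

Define the clusters as the $2B$-neighbourhoods in $\Gamma^*$ of the components. They are
disjoint, and their diameter is at most $M^{1/4}$ if $\delta$ is small. We have
$\|1_{\{\rho>B\}}u\|=\negl$, and $[V,1_X]1_{\{\rho\le B\}}$ involves only Fourier
coefficients of $V$ of order larger than $B$. This proves \eqref{eq_clusters}.
\end{proof}

\begin{Lemma}[No return in polynomial time]\label{lem_escape}
For each $N$, one has $\kappa_{F_M}(\tau)=\negl$ uniformly for
$M^{-1/2}\le|\tau|\le M^N$.
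\end{Lemma}

\begin{proof}
We first show that, for Borel sets $D,D'\subset\R^d$ at distance at least $M^{1/2}$,
\begin{equation}\label{eq_momentum}
\big\|1_{D'}(P)\e^{-itH_0}F_M1_D(P)\big\|=\langle t\rangle\,\negl.
\end{equation}
Work in the fibre $k=k_0$. Write $\e^{-it\lambda}F(\lambda/M^2)$ as a sum of $O(M^2)$
functions $g$, each supported in an interval $[E-1,E+1]$ and with Lipschitz constant
$O(\langle t\rangle)$. Let $X$ be the union of the clusters for which $k+\CC$ meets $D$.
Then $1_{D'}1_X=0$, and $g(H(k))1_D=g(H(k))1_X1_D+\negl$ by \eqref{eq_clusters}. Matrix
elements in an eigenbasis of $H(k)$ give
$$
\big\|[g(H(k)),1_X]\big\|_2
\le C\langle t\rangle\big\|[H(k),1_X]1_{[E-1,E+1]}(H(k))\big\|_2
=\langle t\rangle\,\negl,
$$
and \eqref{eq_momentum} follows.

Up to $\negl$, the operator $F_M$ is a finite sum of terms $F_M\,q(P/M)$, with
$q\in C_{\rm c}^\infty(\R^d)$ supported in a half-space $\{e\cdot\xi\ge4c\}$, $|e|=1$. For
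$\|h\|=1$, let $\varphi(t):=\e^{-itH_0}F_Mq(P/M)a(Q-y)h$. Choose a smooth function
$\sigma$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, with $\sigma'=-\zeta^2$
and $\zeta$ smooth. Put $L:=cM\tau/4\ge cM^{1/2}/4$, and let $\sigma_t,\zeta_t$ be the
functions $\sigma,\zeta$ evaluated at $2+(e\cdot Q-cMt)/L$. Then
$$
\tfrac\d{\d t}\langle\varphi(t),\sigma_t\varphi(t)\rangle
=-L^{-1}\big\langle\zeta_t\varphi(t),(e\cdot P-cM)\zeta_t\varphi(t)\big\rangle.
$$
By \eqref{eq_momentum} and the smoothness of $\zeta$, we have
$\|1_{\{e\cdot P\le cM\}}\zeta_t\varphi(t)\|=\negl$ for $0\le t\le\tau$. Also
$\|P\zeta_t\varphi(t)\|\le CM$. So the derivative is bounded from above by $\negl$.

The function $\sigma_0$ is supported in $\{e\cdot x\le-L\}$, so
$\langle\varphi(0),\sigma_0\varphi(0)\rangle=\negl$ by pseudolocality. The function
$\sigma_\tau$ equals $1$ on $\{e\cdot x\le L\}$, which contains the support of
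$a'(\,\cdot-y-\tau v)$. This proves the claim for the operator norm. For the
Hilbert--Schmidt norm, use $\|\cdot\|_2^2\le\|\cdot\|\,\|\cdot\|_1$ and \eqref{eq_pdo}.
\end{proof}

\subsection{Mourre estimate in the fibres}

Over longer times, distant clusters may exchange mass by tunnelling. This only happens for
a small set of quasi-momenta. Elsewhere, a component $e\cdot Q$ of the position is a
conjugate operator; note that $i[H_0,e\cdot Q]=e\cdot P$.

\begin{Proposition}[Mourre estimate for $H(k)$]\label{prop_Mourre}
Let $N\ge1$ and $\varepsilon:=M^{-N}$. For large $M$, there is a set
$\mathcal B\subset\R^d/\Gamma^*$ of measure at most $CM^{2d+3}\varepsilon$ with the
following property. For each $k\notin\mathcal B$ and each interval $I\subset I_M$ of
length at most $\varepsilon$, there is a unit vector $e$ such that
$$
1_I(H(k))\;e\cdot P(k)\;1_I(H(k))\ge cM\,1_I(H(k)).
$$
\end{Proposition}

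\begin{proof}
Cover the torus by $O(M^d)$ cubes of diameter $1/M$. For each cube and each integer $E$,
take the clusters of Lemma \ref{lem_clusters} at the centre of the cube. Let
$\mu_{\CC,j}(k)$ be the ordered eigenvalues of the compression $H_\CC(k)$ of $H(k)$ to
$\ell^2(\CC)$.

Suppose that ${\rm dist}(\CC,\CC')\ge M^{1/2}$. Since $\nabla_kH(k)=P(k)$, the min-max
principle shows that $\mu_{\CC,j}-\mu_{\CC',j'}$ increases with slope at least $1$ in the
direction going from a point of $\CC'$ to a point of $\CC$. Hence
$|\mu_{\CC,j}-\mu_{\CC',j'}|\le3\varepsilon$ on at most a fraction $CM\varepsilon$ of the
cube. Let $\mathcal B$ be the union of all these sets. There are $O(M^2)$ values of $E$
and $O(M^{2d})$ pairs of eigenvalues for each, which gives the bound on its measure.

Let $k\notin\mathcal B$ and $I\subset[E-1,E+1]$. Let $u$ be a normalised eigenvector with
eigenvalue $\lambda\in I$. By \eqref{eq_clusters}, $(H_\CC(k)-\lambda)1_\CC u=\negl$. So
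$1_\CC u=\negl$ unless $H_\CC(k)$ has an eigenvalue within $\varepsilon$ of $I$. The
clusters having such an eigenvalue are at mutual distance less than $M^{1/2}$.

The range of $1_I(H(k))$ has dimension $O(M^d)$. Therefore, up to $\negl$, all its unit
vectors have their momenta within $2M^{1/2}$ of a single point $p$ with $|p|\ge cM$. They
also satisfy $\|P(k)u\|\le CM$. The choice $e:=p/|p|$ concludes the proof.
\end{proof}

\subsection{Returns to the impurity}

\begin{Proposition}[Returns for all times]\label{prop_return}
There is a number $m$, depending only on $d$, with the following property. Let $N\ge1$,
$\varepsilon:=M^{-N}$ and $\tau_*:=\varepsilon^{-5/4}$. For large $M$, there is a function
$\chi:\R^d/\Gamma^*\to[0,1]$ such that the operator $Z$ with fibres
$\chi(k)F(H(k)/M^2)$ satisfies
\begin{enumerate}
\item[(a)] $\|a(Q-y)(Z-F_M)\|_2^2\le M^m\varepsilon$ for all $y$,
\item[(b)] $\kappa_Z(\tau)+\kappa_{Z^2}(\tau)\le
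M^m\varepsilon\min\{1,(\tau_*/\tau)^4\}$ for $|\tau|\ge M^{-1/2}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\eta:=\varepsilon M^{-2d-4}$. Take a partition of unity of the torus with bounded
overlap, made of $O(\eta^{-d})$ functions $\chi_j\ge0$ with supports of diameter at most
$\eta$ and with $|\partial^\alpha\chi_j|\le C_\alpha\eta^{-|\alpha|}$. Let $\chi$ be the sum
of those $\chi_j$ whose support contains a point outside $\mathcal B$. Then $\chi=1$
outside $\mathcal B$, and (a) follows from \eqref{eq_fibre}. For $|\tau|\le\tau_*$, claim
(b) follows in the same way from \eqref{eq_fibre} and from Lemma \ref{lem_escape} applied
to $F$ and $F^2$.

It remains to treat $\tau\ge\tau_*$. Fix one of the retained $\chi_j$, and a point
$k_0\in\supp\chi_j\setminus\mathcal B$. Cut the spectrum of $H(k_0)$ into groups at all
gaps of length at least $\varepsilon':=\varepsilon M^{-d-1}$. Only the $O(M^d)$ groups
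within distance $1$ of $M^2\supp F$ contribute. Each of them lies in $I_M$ and has diameter
at most $CM^d\varepsilon'\le\varepsilon$.

Surround one group by a contour of length $O(\varepsilon)$ at distance at least
$\varepsilon'/2$ from the spectrum. On this contour,
$\|P(k_0)(H(k_0)-z)^{-1}\|\le CM/\varepsilon'$. By the Neumann series, the Riesz projection
$\Pi(k)$ is holomorphic for complex $k$ with $|k-k_0|\le4\eta$, and
$$
\|\Pi(k)-\Pi(k_0)\|\le C\varepsilon M\eta/\varepsilon'^2=C/M,\qquad
\|P(k_0)\Pi(k)\|\le CM.
$$
Let $e$ be the direction given by Proposition \ref{prop_Mourre} for this group. For
$k\in\supp\chi_j$, $0\le r\le\eta$ and $u\in\Ran\Pi(k-ire)$, we obtain
$$
{\rm Im}\,\langle u,H(k-ire)u\rangle=-r\langle u,e\cdot P(k)u\rangle\le-cMr\|u\|^2.
$$
Thus $\|\e^{-isH(k-ire)}\Pi(k-ire)\|\le2\e^{-cMrs}$ for $s\ge0$. For $s\ge\tau/2$,
consider the holomorphic function
$$
\Psi(k):=A'_{y+\tau v}(\overline k)^*\e^{-isH(k)}\Pi(k)A_y(k).
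$$
Since $\Pi(k)$ has rank $O(M^d)$ and $M$ is large, we have
$\|\Psi(k-ire)\|_2\le CM^{d/2}\e^{-rs}$.

Let $\phi$ be $\chi_j$ or $\chi\chi_j$. Choose $\vartheta\in C_{\rm c}^\infty((-1,1))$ equal
to $1$ near $0$, and set
$$
\widetilde\phi(k,r):=\vartheta(r/\eta)\sum_{l=0}^3\tfrac1{l!}(-ir\,e\cdot\nabla)^l\phi(k).
$$
Then $|(\partial_r+ie\cdot\nabla)\widetilde\phi|\le Cr^3\eta^{-4}$. Differentiating
$\int\widetilde\phi(k,r)\Psi(k-ire)\,\d k$ in $r$ and integrating by parts in $k$, we get
$$
\Big\|\int\phi\,\Psi\,\d k\Big\|_2
\le C\eta^dM^{d/2}\int_0^\eta r^3\eta^{-4}\e^{-rs}\,\d r
\le C\eta^dM^{d/2}(\eta\tau)^{-4}.
$$

Finally, write $F(\lambda)$ or $F(\lambda)^2$ as $\int f(t)\e^{it\lambda}\d t$ with $f$ a
Schwartz function. For $|t|\le M^2\tau/2$, use the last bound with $s=\tau-t/M^2$. For the
other $t$, use the trivial bound $C\eta^dM^{d/2}$ and the decay of $f$. Summing over the
groups and over $j$ gives
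$$
\kappa_Z(\tau)+\kappa_{Z^2}(\tau)\le CM^{3d/2}(\eta\tau)^{-4}
\le M^m(\varepsilon\tau)^{-4}=M^m\varepsilon(\tau_*/\tau)^4,
$$
which is (b).
\end{proof}

\section{Scattering theory}

\subsection{Scattering theory for stationary propagators}\label{sec_abstract}

In this subsection, $\H$ is any separable Hilbert space, and $\theta_t$ is a measurable
measure-preserving flow on a standard probability space $(\Y,\nu)$. A \emph{stationary
propagator} is a measurable family of unitary operators $U(t,y)$ on $\H$ such that
$$
U(t+s,y)=U(t,\theta_sy)\,U(s,y).
$$
As in \cite{How79,JL91}, it defines a unitary group on $\HH:=L^2(\Y,\nu;\H)$ by
$$
(S_t\psi)(y):=U(t,\theta_{-t}y)\,\psi(\theta_{-t}y).
$$
This group is weakly measurable, hence strongly continuous. A second stationary propagator
$U_0$ defines in the same way a group $S^0_t$.

We call \emph{field} a bounded measurable family $A(y)$ of operators on $\H$, acting
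pointwise on $\HH$, and we set $\|A\|_p:=\sup_y\|A(y)\|_p$ for $p=1,2$. If $A$ is a field,
then $S_{-t}AS^0_t$ is the field $U(t,y)^*A(\theta_ty)U_0(t,y)$. For $\xi,\psi\in\HH$, we
write $(\xi|\psi)$ for the function $y\mapsto\langle\xi(y),\psi(y)\rangle$.

\begin{Definition}[Absolutely continuous subspace]
A vector $\psi\in\HH$ is $U$-bounded if there is a constant $C_\psi$ such that
$$
\int_\R\big\|(\xi|S_t\psi)\big\|_{L^2(\Y)}^2\,\d t\le C_\psi^2\|\xi\|^2
\quad\hbox{for all $\xi\in\HH$.}
$$
We denote by $\HH_{\rm ac}(U)$ the closure of the space of $U$-bounded vectors.
\end{Definition}

If $\Y$ is a point, these are the vectors with bounded spectral density, and
$\HH_{\rm ac}(U)$ is the usual absolutely continuous subspace. In general,
$\HH_{\rm ac}(U)$ is stable under multiplication by $L^\infty(\Y)$, and a field $A$ with
$AS^0_t=S_tA$ maps $U_0$-bounded vectors to $U$-bounded vectors. Moreover, for $U$-bounded
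$\psi$ and any field $A$,
\begin{equation}\label{eq_HS}
\int_\R\|AS_t\psi\|^2\,\d t\le C_\psi^2\|A\|_2^2,\qquad
\int_\R|\langle S_t\psi,AS_t\psi\rangle|\,\d t\le C_\psi^2\|A\|_1.
\end{equation}
For the first inequality, take $\xi=A^*e_n$ and sum over an orthonormal basis $(e_n)$ of
$\H$. For the second, use the polar decomposition to write $A=A_1^*A_2$ with
$\|A_j\|_2^2\le\|A\|_1$.

The next theorem is Pearson's \cite{Pea78} when $\Y$ is a point, and we follow his
argument. For periodic flows it is close to \cite[Thm.~5]{How79}. A different extension, to
semifinite von Neumann algebras, is given in \cite{LSSW18}. Note that the field $K$ below
is in general not compact on $\HH$.

\begin{Theorem}[Trace class perturbations]\label{thm_Pearson}
Let $J,K$ be fields with $\|K\|_1<\infty$, and assume that $w(t):=S_{-t}JS^0_t$ has the
strong derivative $iS_{-t}KS^0_t$. Then $w(t)\varphi$ converges as $t\to\pm\infty$ for each
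$\varphi\in\HH_{\rm ac}(U_0)$.
\end{Theorem}

\begin{proof}
We may assume that $\varphi$ is $U_0$-bounded, and we treat $t\to+\infty$. For $s<t$, put
$D(t,s):=w(t)-w(s)$ and
$$
g(u):=\|D(t+u,s+u)\varphi\|^2=\|D(t,s)S^0_u\varphi\|^2.
$$
The field $D(t,s)$ has finite trace norm, so $g$ is integrable by \eqref{eq_HS}. Hence
$g(0)\le\int_0^\infty|g'|$. Write $K=K_1^*K_2$ with $\|K_j\|_2^2\le\|K\|_1$. Since
$S_{r+u}D(t+u,s+u)=D(t-r,s-r)S^0_{r+u}$, we have
$$
|g'(u)|\le2\sum_{r\in\{s,t\}}
\big\|K_1D(t-r,s-r)S^0_{r+u}\varphi\big\|\,\big\|K_2S^0_{r+u}\varphi\big\|.
$$
The Cauchy--Schwarz inequality and \eqref{eq_HS} now give
$$
\|D(t,s)\varphi\|^2\le8\,C_\varphi\|J\|\,\|K\|_1^{1/2}
\Big(\int_s^\infty\|K_2S^0_u\varphi\|^2\,\d u\Big)^{1/2},
$$
and the right-hand side tends to $0$ as $s\to\infty$.
\end{proof}

\begin{Lemma}\label{lem_criterion}
\begin{enumerate}
\item[(a)] Let $R_n\ge0$ be an increasing sequence of bounded operators on $\H$, and let
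$\Theta:=\slim_n(1+R_n)^{-1}$. Then $\langle\Theta h,R_n\Theta h\rangle\le\|h\|^2$, and
$\Ran\Theta$ is dense in $\{g\in\H:\sup_n\langle g,R_ng\rangle<\infty\}$.
\item[(b)] Let $\psi\in\HH$. Assume that there is a sequence $\xi_j\in\HH$, with
$(\xi_j(y))_j$ total in $\H$ for a.e.\ $y$, such that
$\int_\R\|(\xi_j|S_t\psi)\|_{L^2(\Y)}^2\,\d t<\infty$ for each $j$. Then
$\psi\in\HH_{\rm ac}(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $l\ge n$ we have $(1+R_l)^{-1}R_n(1+R_l)^{-1}\le1$, and $l\to\infty$ gives the
inequality. If $\Theta h=0$ and $\sup_n\langle g,R_ng\rangle<\infty$, then
$$
|\langle g,h\rangle|^2\le\langle g,(1+R_n)g\rangle\,\langle h,(1+R_n)^{-1}h\rangle\to0.
$$
So $g$ is orthogonal to $\ker\Theta$, that is, $g\in\overline{\Ran\Theta}$.

(b) Apply (a) to
$R_n(y):=\int_{-n}^n|(S_t\psi)(y)\rangle\langle(S_t\psi)(y)|\,\d t$. By assumption,
$\Theta(y)$ is injective for a.e.\ $y$. The field $\Theta$ commutes with $S_s$, because
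$R_{n-l}\le S_sR_nS_{-s}\le R_{n+l}$ pointwise for $|s|\le l\le n$. The inequality in (a)
then shows that $1_{(\delta,1]}(\Theta)\psi$ is $U$-bounded with constant $1/\delta$. These
vectors converge to $\psi$ as $\delta\to0$.
\end{proof}

\subsection{Scattering theory for a moving impurity in a crystal}\label{sec_crystal}

We return to Assumption \ref{ass}. Let $\Y:=\R^d/\Gamma$ and $\theta_ty:=y+tv$, and let
$\nu$ be any $\theta$-invariant Borel probability measure. In the frame of the impurity,
the full and free dynamics are
$$
U(t,y):=T_{y+tv}\,\U_y(t)\,T_y^*,\qquad U_0(t,y):=T_{y+tv}\e^{-itH_0}T_y^*.
$$
Both depend only on $y$ modulo $\Gamma$, and both are stationary propagators.

We identify a function $a$ on $\R^d$ with the constant field $a(Q)$. Then $S_{-t}S^0_t$
has the derivative $iS_{-t}WS^0_t$. We identify a decomposable operator $Z$ commuting with
$H_0$ with the field $T_yZT_y^*$, which commutes with $S^0_t$. The fields
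$\Omega_\pm:=T_y\Omega_\pm(y)T_y^*$ are the strong limits of $S_{-t}S^0_t$, and they satisfy
$\Omega_\pm S^0_t=S_t\Omega_\pm$.

For $\varphi\in\D$, set $\varphi^\natural(y):=T_y\varphi$, with $y$ taken in a fixed bounded
fundamental domain. Lemma \ref{lem_packets} gives, uniformly in $y$,
\begin{equation}\label{eq_natural}
\big|(S^0_t\varphi^\natural|S^0_s\varphi^\natural)(y)\big|\le C\langle t-s\rangle^{-2},\qquad
\big\|(WS^0_t\varphi^\natural)(y)\big\|\le C\langle t\rangle^{-2}.
\end{equation}
By the first bound and Schur's test, $\varphi^\natural$ is $U_0$-bounded. Consequently,
\begin{equation}\label{eq_inclusion}
\HH_{\rm ac}(U_0)=\HH\quad\hbox{and}\quad\Ran\Omega_\pm\subset\HH_{\rm ac}(U).
\end{equation}

Since $W$ is not of trace class, Theorem \ref{thm_Pearson} applies only after an energy
cutoff. The following estimate will allow us to remove the cutoff.

\begin{Proposition}[High energies near the impurity]\label{prop_high}
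Let $\psi$ be $U$-bounded. Assume that there is $E_0$ such that $f(H_0)S_t\psi\to0$ as
$t\to+\infty$ for all $f\in C_{\rm c}^\infty((E_0,\infty))$, or that this holds as
$t\to-\infty$. For a field $A$, set $\tn{A}^2:=\int_\R\|AS_t\psi\|^2\,\d t$. Then
$$
\tn{aF_M}=O(M^{-1})\quad\hbox{for all $a\in C_{\rm c}^\infty(\R^d)$ and
$F\in C_{\rm c}^\infty((0,\infty))$.}
$$
\end{Proposition}

\begin{proof}
We treat $t\to+\infty$; in the other case, the integral defining $J$ below is taken over
$s\le0$. Write $\psi_t:=S_t\psi$. Let $(\mathrm P_\beta)$ be the statement that
$\tn{aF_M}=O(M^\beta)$ for all $a$ and $F$. By \eqref{eq_pdo} and \eqref{eq_HS},
$(\mathrm P_{d/2})$ is true, and $(\mathrm P_\beta)$ implies that
$\tn{F_Ma}=O(M^\beta)$ for all $a$ and $F$. It suffices to show that $(\mathrm P_\beta)$
implies $(\mathrm P_{\beta-1/4})$ when $\beta\ge-1$.

Fix $a$ and $F$, and choose $b\in C_{\rm c}^\infty(\R^d)$ equal to $1$ near
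$\supp W\cup\supp a$. Take $Z$ from Proposition \ref{prop_return}, with $a'=b$ and
$N=6m+8$. By part (a) of that proposition and \eqref{eq_HS},
\begin{equation}\label{eq_ZF}
\tn{a(Z-F_M)}=O(M^{-2}),\quad\hbox{and thus}\quad\tn{aZ}=O(M^\beta).
\end{equation}
By the bound on $\kappa_{Z^2}$ and Schur's test, we have for all $y$ and $h$
\begin{equation}\label{eq_smooth}
\int_\R\big\|aZ(\theta_sy)U_0(s,y)h\big\|^2\,\d s\le\Lambda\|h\|^2,\qquad
\Lambda:=CM^m\varepsilon^{-1/4}.
\end{equation}
As in Kato's theory of smooth operators \cite{Kat66}, this yields an observable that
increases under the free dynamics, namely the field
$$
J:=\int_0^\infty S^0_s\,Za^2Z\,S^0_{-s}\,\d s,\qquad0\le J\le\Lambda.
$$
It satisfies
$$
\tfrac\d{\d t}\langle\psi_t,J\psi_t\rangle=\|aZ\psi_t\|^2+\langle\psi_t,i[W,J]\psi_t\rangle.
$$
Choose $f,g\in C_{\rm c}^\infty((0,\infty))$ with $f=1$ near $\supp F$ and $g=1$ near
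$\supp f$. Then $J=f_MJf_M$. So for large $M$ the hypothesis gives
$\langle\psi_t,J\psi_t\rangle\to0$ as $t\to+\infty$. Since $J\ge0$, we obtain
\begin{equation}\label{eq_key}
\tn{aZ}^2\le2\int_\R|\langle\psi_t,WJ\psi_t\rangle|\,\d t
\le2\,\tn{g_MW}\,\tn{bJ}+\negl.
\end{equation}
In the last step we used $WJ=Wg_MbJ+W(1-g_M)bf_MJ$, together with \eqref{eq_pdo} and
\eqref{eq_HS}.

Split $J=J_1+J_2$, where $J_1$ is the integral over $0\le s\le M^{-1/2}$. Duhamel's formula
gives
$$
\|aZS^0_{-s}\psi_t\|\le\|aZ\psi_{t-s}\|+C\int_0^s\|F_MW\psi_{t-r}\|\,\d r.
$$
Hence $\tn{bJ_1}\le CM^{-1/2}\big(\tn{aZ}+\tn{F_MW}\big)=O(M^{\beta-1/2})$.

At each point $y$, the operator $bJ_2$ is the product of two maps. The first goes from $\H$
to $L^2(\d s;\H)$, and its norm is at most $\Lambda^{1/2}$ by \eqref{eq_smooth}. The second
integrates against a kernel whose Hilbert--Schmidt norm at $s$ is at most $\kappa_Z(s)$.
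Therefore
$$
\|bJ_2\|_2^2\le\Lambda\int_{M^{-1/2}}^\infty\kappa_Z(s)^2\,\d s
\le CM^{3m}\varepsilon^{1/2}=CM^{-4},
$$
and $\tn{bJ_2}=O(M^{-2})$ by \eqref{eq_HS}. Now \eqref{eq_key} gives
$\tn{aZ}^2=O(M^{2\beta-1/2})$, and $(\mathrm P_{\beta-1/4})$ follows from \eqref{eq_ZF}.
\end{proof}

We can now prove the main result. Fix a ball $\mathbb B$ containing $\supp W$, and let
$\H_{\rm fin}(y)$ be the closure of the set of states with finite sojourn time near the
impurity,
$$
\Big\{h\in\H:\int_\R\big\|1_{\mathbb B}(Q-y-tv)\,\U_y(t)h\big\|^2\,\d t<\infty\Big\}.
$$
For autonomous systems, the link between sojourn times and absolute continuity is studied
in \cite{Sin77}.

\begin{Theorem}[Completeness]\label{thm_main}
Let Assumption \ref{ass} hold. Then for Lebesgue-almost every $y\in\R^d$,
$$
\Ran\Omega_+(y)=\Ran\Omega_-(y)=\H_{\rm fin}(y),
$$
and the scattering operator $\Omega_+(y)^*\Omega_-(y)$ is unitary on $L^2(\R^d)$. If $v$ is
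a real multiple of a vector of $\Gamma$, this holds for every $y$.
\end{Theorem}

\begin{proof}
(i) We show that $\Ran\Omega_\pm=\HH_{\rm ac}(U)$. The field
$1-\Omega_\pm\Omega_\pm^*$ commutes with $S_t$, so it preserves $U$-bounded vectors. In view
of \eqref{eq_inclusion}, it is thus enough to prove that a $U$-bounded vector $\psi$ with
$\Omega_\pm^*\psi=0$ is zero.

Let $f\in C_{\rm c}^\infty(\R)$. Apply Theorem \ref{thm_Pearson} with the roles of $U$ and
$U_0$ exchanged, $J=f(H_0)$ and $K=-f(H_0)W$. It shows that $S^0_{-t}f(H_0)S_t\psi$
converges in norm as $t\to\pm\infty$. The weak limit is $f(H_0)\Omega_\pm^*\psi=0$. Hence
$f(H_0)S_t\psi\to0$, and Proposition \ref{prop_high} applies to $\psi$.

Let $\Phi\in C_{\rm c}^\infty((-2,2))$ be equal to $1$ on $[-1,1]$. Choose
$b\in C_{\rm c}^\infty(\R^d)$ equal to $1$ near $\supp W$, and
$F\in C_{\rm c}^\infty((0,\infty))$ equal to $1$ near $[1,2]$. The pseudodifferential
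calculus gives
$$
\|[W,\Phi_M]\|=O(M^{-1}),\qquad
\big\|[W,\Phi_M]-F_Mb\,[W,\Phi_M]\,bF_M\big\|_1=\negl.
$$
We integrate the derivative of $\langle S_t\psi,\Phi_MS_t\psi\rangle$ from $0$ to
$\pm\infty$, where this quantity vanishes. This gives
$$
|\langle\psi,\Phi_M\psi\rangle|\le CM^{-1}\tn{bF_M}^2+\negl\to0\quad\hbox{as $M\to\infty$.}
$$
The left-hand side tends to $\|\psi\|^2$, so $\psi=0$. It follows that
$\Ran\Omega_+(y)=\Ran\Omega_-(y)$ for $\nu$-a.e.\ $y$.

(ii) We show that $\Ran\Omega_+(y)\subset\H_{\rm fin}(y)$ for $\nu$-a.e.\ $y$. For
$\varphi\in\D$, the vector $\psi:=\Omega_+\varphi^\natural$ satisfies the hypotheses of
Proposition \ref{prop_high}, because $\varphi$ has bounded energy. Put
$F(\lambda):=\Phi(\lambda/4)-\Phi(\lambda)$ for $\lambda>0$, and $F:=0$ elsewhere. For large
$M$ we have $1=\Phi_M+\sum_{j\ge0}F_{2^jM}$. Therefore
$$
\tn{a}\le\tn{a\Phi_M}+\sum_{j\ge0}\tn{aF_{2^jM}}<\infty
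$$
for each $a\in C_{\rm c}^\infty(\R^d)$. So $\Omega_+(y)\varphi$ has finite sojourn time for
$\nu$-a.e.\ $y$. The inclusion follows, since $\D$ is countable and total.

(iii) For the converse, apply Lemma \ref{lem_criterion}(a) to
$R_n(y):=\int_{-n}^nU(t,y)^*1_{\mathbb B}U(t,y)\,\d t$. It gives a field $\Theta$ with
$\overline{\Ran\Theta(y)}=T_y\H_{\rm fin}(y)$. For $h\in\H$, the vector
$\psi(y):=\Theta(y)h$ satisfies $\int_\R\|1_{\mathbb B}S_t\psi\|^2\,\d t\le\|h\|^2$. For
$\varphi\in\D$, Duhamel's formula and \eqref{eq_natural} yield
$$
\big\|(\varphi^\natural|S_t\psi)\big\|_{L^2(\Y)}
\le\big\|(S^0_{-t}\varphi^\natural|\psi)\big\|_{L^2(\Y)}
+C\int_\R\langle t-s\rangle^{-2}\|1_{\mathbb B}S_s\psi\|\,\d s.
$$
Both terms on the right are square integrable in $t$. By Lemma \ref{lem_criterion}(b) and
step (i), we get $\psi\in\Ran\Omega_+$. Letting $h$ run over a countable dense set, we find
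$\H_{\rm fin}(y)\subset\Ran\Omega_+(y)$ for $\nu$-a.e.\ $y$.

(iv) Taking for $\nu$ the normalised Lebesgue measure proves the first claim. If $v$ is a
multiple of a lattice vector, every orbit of $\theta$ is closed and carries an invariant
probability measure. The equalities thus hold at some point of each orbit. They then hold
on the whole orbit, because $\U_y(t)$ maps each of the three subspaces at $y$ onto the
corresponding subspace at $y+tv$.
\end{proof}

\begin{Remark}
By Theorem \ref{thm_main}, every non-zero state orthogonal to the scattering states spends
an infinite time near the impurity. Such states can exist, as the case $V=0$ shows. We do
not determine whether they remain uniformly localised. Nor do we know whether exceptional
positions $y$ occur when the direction of $v$ is irrational.
\end{Remark}

\subsection{Scattering theory in disordered lattice media}\label{sec_random}

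On a lattice no energy cutoff is needed, and an average over $v$ can take the place of
Bloch theory. Let $(\alpha_n)_{n\in\Z^d}$ be a measure-preserving action on a standard
probability space $\mathbb X$. Let $(H_\omega)_{\omega\in\mathbb X}$ be a measurable family
of self-adjoint operators on $\ell^2(\Z^d)$ with $H_{\alpha_n\omega}=T_nH_\omega T_n^*$.
Quasi-periodic operators and the Anderson model at any disorder are examples.

Let $W:\R^d\to\R$ be a Borel function with $|W(x)|\le C\langle x\rangle^{-d-\delta}$ for some
$\delta>0$. For $y\in[0,1)^d$, let $\U_{\omega,y}(t)$ be the propagator of
$H_\omega+W(Q-y-tv)$.

\begin{Theorem}[Disordered media]\label{thm_random}
Let $d\ge2$. There is a Lebesgue null set of velocities, independent of $W$, outside which
the following holds. For almost every $(\omega,y)$, the wave operators
$\slim_{t\to\pm\infty}\U_{\omega,y}(t)^*\e^{-itH_\omega}$ exist on all of $\ell^2(\Z^d)$ and
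have the same range.
\end{Theorem}

\begin{proof}
Let $\Y:=\mathbb X\times[0,1)^d$ with the product measure $\nu$. Write
$n:=\lfloor y+tv\rfloor$, and set
$$
\theta_t(\omega,y):=(\alpha_n\omega,\,y+tv-n),\qquad
U:=T_n\,\U_{\omega,y}(t),\qquad U_0:=T_n\e^{-itH_\omega}.
$$
These are stationary propagators. Theorem \ref{thm_Pearson} applies in both directions,
with $J=1$ and $K=\pm W(Q-y)$.

For fixed $t$ and $y$, each value of $n$ is taken on a set of velocities of measure
$|t|^{-d}$. Hence, for $j,l\in\Z^d$,
$$
\int_{|v|\le R}\big\|(\delta_j|S^0_t\delta_l)\big\|_{L^2(\Y)}^2\,\d v
=\int_\Y\int_{|v|\le R}\big|\langle\delta_{j+n},\e^{-itH_\omega}\delta_l\rangle\big|^2
\,\d v\,\d\nu\le C_R\langle t\rangle^{-d}.
$$
This is integrable in $t$. By Lemma \ref{lem_criterion}(b), we get $\HH_{\rm ac}(U_0)=\HH$
for almost every $v$. For such $v$, the limits $\Omega_\pm$ of $w(t)=S_{-t}S^0_t$ exist on
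$\HH$. They are fields that intertwine the two groups, so their ranges lie in
$\HH_{\rm ac}(U)$. Since $w(t)^*$ converges on $\HH_{\rm ac}(U)$, both ranges are equal to
this space.

It remains to check convergence at almost every point of $\Y$. Let $\varphi$ be
$U_0$-bounded. The function $(\Omega_\pm\varphi|w(t)\varphi)$ has the $t$-derivative
$i(S_t\Omega_\pm\varphi|KS^0_t\varphi)\circ\theta_t$, which is integrable on $\R\times\Y$ by
\eqref{eq_HS} and the Cauchy--Schwarz inequality. As $w(t)$ is unitary in each fibre, the
pointwise norm of $w(t)\varphi-\Omega_\pm\varphi$ converges almost everywhere. Its limit must
be $0$. A countable dense set of such $\varphi$ is total in almost every fibre, which ends
the proof.
\end{proof}

\end{document}
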